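\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\newcommand{\cK}{\mathsf{K}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vect}{\mathsf{Vec}_{\Bbbk}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Equiv}{\mathbf{Equiv}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\VR}{\mathcal{V}(R)}
\newcommand{\ep}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Lattices of Interpretability Types]{On Lattices of Interpretability Types}
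\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the third, fourth and fifth matrix powers of the variety of sets generate a free sublattice of the lattice of interpretability types of varieties. More generally, we give a presentation of the sublattice generated by all of its matrix powers, and we find the same lattice among the interpretability types of equivalential logics. It follows that neither of these two lattices of types satisfies a nontrivial lattice equation. This answers a question of Jansana and Moraschini.
\end{abstract}

\maketitle

\section{Interpretability Types}

Recall that a \emph{variety} is an equationally defined class of algebras of a fixed signature. Algebras are nonempty here, and signatures have no nullary symbols; a constant is treated as a unary operation that takes only one value. We write $\Set$ for the variety with empty signature, and $\Vect$ for the variety of vector spaces over a field $\Bbbk$.

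The theory of Maltsev conditions compares varieties by asking whether the operations of one can be simulated by terms of another (see \cite{GT84,Neu74,Tay73}).

\begin{defn}\label{def:interpretation}
Let $\cK$ and $\cM$ be varieties. A \emph{translation} assigns to each $r$-ary operation symbol of $\cK$ a term of $\cM$ in the variables $x_1,\dots,x_r$. It converts each member of $\cM$ into an algebra in the signature of $\cK$ with the same universe, called its \emph{translate}. We write $\cK\leq\cM$, and say that $\cK$ is \emph{interpretable} in $\cM$, if there is a translation for which all of these translates belong to $\cK$.\qed
\end{defn}

\begin{exmp}\label{ex:linear}
The variety $\Set$ is interpretable in every variety. The varieties of monoids, groups and loops are interpretable in $\Vect$, with multiplication translated as addition. So is the variety of Lie rings, with the bracket translated as zero.\qed
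\end{exmp}

The relation $\leq$ is a preorder. When mutually interpretable varieties are identified, it becomes a partial order on a proper class $\Var$, whose elements are called \emph{interpretability types}. We use the same symbol for a variety and its type.

In fact, $\Var$ is a lattice \cite{GT84,Neu74}. The join $\cK\vee\cM$ has as its signature the disjoint union of the two signatures. It consists of the algebras whose two reducts belong to $\cK$ and to $\cM$, respectively.

To describe the meet, let $\A\in\cK$ and $\B\in\cM$. Their \emph{non-indexed product} $\A\otimes\B$ has universe $A\times B$. For each $r>0$, it has a basic operation for every pair $\langle s,t\rangle$ of $r$-ary terms of $\cK$ and $\cM$, acting as $s$ on first co-ordinates and as $t$ on second co-ordinates. The isomorphic copies of these products form a variety, which is the meet $\cK\wedge\cM$.

A lattice equation is called \emph{nontrivial} if it fails in some lattice. Garc\'{\i}a and Taylor \cite{GT84} showed that $\Var$ is not modular. Jansana and Moraschini \cite{JM21} introduced an analogous lattice $\Equiv$, whose elements are the types of equivalential logics, and they asked whether these two lattices satisfy any nontrivial equation. To our knowledge, the failure of modularity has remained the best recorded result in that direction.

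We shall prove that both lattices contain free lattices on infinitely many generators. The main tool is the matrix power construction. Moraschini and Raftery \cite{MR19} used it to turn any variety into a categorically equivalent variety that algebraizes a logic. Their argument rests on the fact that a matrix power has new term operations, which rearrange co-ordinates, although it has no new categorical properties. Here we determine exactly how much these operations change the interpretability type of $\Set$, and of the other varieties in Example~\ref{ex:linear}.

\section{Matrix Powers and Spectra}

\begin{defn}\label{def:matrix power}
Let $\cK$ be a variety and $n$ a positive integer. For $\A\in\cK$, the \emph{matrix power} $\A^{[n]}$ has universe $A^n$. For each $r>0$, it has an $r$-ary basic operation for every $n$-tuple $\langle t_1,\dots,t_n\rangle$ of $rn$-ary terms of $\cK$. The $j$-th co-ordinate of its value is obtained by applying $t_j$ to the $rn$ co-ordinates of its arguments. The class of isomorphic copies of the algebras $\A^{[n]}$, $\A\in\cK$, is denoted by $\cK^{[n]}$.\qed
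\end{defn}

The class $\cK^{[n]}$ is a variety, and it is categorically equivalent to $\cK$ (see \cite[Thm.~2.3]{McK96}). Every term of $\cK^{[n]}$ acts, throughout $\cK^{[n]}$, as one of the basic operations. Among these operations are
\begin{equation}\label{eq:epsilon}
\ep_j\colon\langle a_1,\dots,a_n\rangle\mapsto\langle a_j,\dots,a_j\rangle\qquad(j=1,\dots,n),
\end{equation}
which are available even when $\cK=\Set$.

\begin{lem}\label{lem:relation}
For every variety\/ $\cK$ and all\/ $m,n>0$\textup{,} we have
\[
\cK^{[m]}\wedge\cK^{[n]}\leq\cK^{[m+n]}.
\]
\end{lem}

\begin{proof}
Let $\A\in\cK$, and identify $A^{m+n}$ with $A^m\times A^n$. An $r$-ary basic operation of $\A^{[m]}\otimes\A^{[n]}$ is given by $m$ terms in the first $m$ co-ordinates of its arguments, followed by $n$ terms in the last $n$ co-ordinates. These $m+n$ terms do not depend on $\A$, and they define a basic operation of $\A^{[m+n]}$. We therefore have a translation that converts each $\A^{[m+n]}$ into $\A^{[m]}\otimes\A^{[n]}$.
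\end{proof}

Our aim is to show that the matrix powers of $\Set$ satisfy only those lattice relations that follow from Lemma~\ref{lem:relation}. A standard way to refute $\cK\leq\cM$ is to find an object that supports the operations of $\cM$ but not those of $\cK$. Finite sets and topological spaces are used for this purpose in \cite{GT84}. We shall use projective modules.

Let $R$ be an associative unital algebra over $\Bbbk$. The isomorphism classes $[P]$ of finitely generated projective right $R$-modules form a commutative monoid $\VR$, where $[P]+[Q]=[P\oplus Q]$. For subsets $X,Y$ of a commutative monoid, we write
\[
X+Y=\{x+y:x\in X,\ y\in Y\}\quad\text{and}\quad nX=\{nx:x\in X\}.
\]

\begin{defn}\label{def:spectrum}
An algebra is said to be \emph{$R$-linear} if its universe is a finitely generated projective right $R$-module $P$ and each of its basic operations is a module homom{\-}orphism $P^r\to P$. The \emph{$R$-spectrum} of a variety $\cK$ is
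\[
\sigma_R(\cK)=\{[P]:P\text{ is the universe of an $R$-linear member of }\cK\}.
\]
\par\vspace{-\baselineskip}\qed
\end{defn}

All term operations of an $R$-linear algebra are module homomorphisms, so its translates are $R$-linear too. Thus, $\cK\leq\cM$ implies $\sigma_R(\cM)\subseteq\sigma_R(\cK)$. In particular, $\sigma_R$ is well defined on $\Var$.

\begin{lem}\label{lem:spectrum}
Let\/ $\cK$ and\/ $\cM$ be varieties. Then
\begin{enumerate}
\item\label{sp:join} $\sigma_R(\cK\vee\cM)=\sigma_R(\cK)\cap\sigma_R(\cM)$\textup{;}
\item\label{sp:meet} $\sigma_R(\cK\wedge\cM)=\sigma_R(\cK)+\sigma_R(\cM)$\textup{;}
\item\label{sp:power} if\/ $\cK\leq\Vect$\textup{,} then\/ $\sigma_R(\cK^{[n]})=n\VR$ for all\/ $n>0$\textup{.}
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{sp:join}) The inclusion from left to right is clear. Conversely, given $R$-linear members of $\cK$ and $\cM$ on isomorphic modules, we may transport their operations to a single module. The result is an $R$-linear member of $\cK\vee\cM$.

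(\ref{sp:meet}) If $\A\in\cK$ and $\B\in\cM$ are $R$-linear, then $\A\otimes\B$ is $R$-linear on the direct sum of their universes. This gives the inclusion from right to left.

Now let $\C\in\cK\wedge\cM$ be $R$-linear on a module $P$. We may assume that $\C=\A\otimes\B$, where $\A\in\cK$ and $\B\in\cM$, but we do not assume that $A$ and $B$ are modules. Let $\langle a_0,b_0\rangle$ be the zero of $P$. The pair of binary terms $\langle x_1,x_2\rangle$ yields a basic operation $d$ of $\C$, with
\[
d(\langle a,b\rangle,\langle a',b'\rangle)=\langle a,b'\rangle.
\]
The module homomorphisms $x\mapsto d(x,0)$ and $x\mapsto d(0,x)$ have images
\[
P_1=A\times\{b_0\}\quad\text{and}\quad P_2=\{a_0\}\times B.
\]
These are therefore submodules, and $P_1\cap P_2=\{0\}$. Also,
\begin{equation}\label{eq:split}
x=d(x,x)=d(x,0)+d(0,x)\quad\text{for all }x\in P,
\end{equation}
so $P=P_1\oplus P_2$. In particular, $P_1$ and $P_2$ are finitely generated and projective.

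For each $r$-ary operation symbol $f$ of $\cK$, the basic operation of $\C$ indexed by $\langle f(x_1,\dots,x_r),x_1\rangle$ restricts to $P_1$. These restrictions make $P_1$ an $R$-linear copy of $\A$. Likewise, $P_2$ carries an $R$-linear copy of $\B$. Thus, $[P]\in\sigma_R(\cK)+\sigma_R(\cM)$.

(\ref{sp:power}) Every finitely generated projective $R$-module $Q$ is a vector space over $\Bbbk$, and it is $R$-linear as such, because $\Bbbk$ is central in $R$. As $\cK\leq\Vect$, there is an $R$-linear algebra $\A\in\cK$ on $Q$. Then $\A^{[n]}$ is $R$-linear on $Q^n$, whence $n[Q]\in\sigma_R(\cK^{[n]})$.

Conversely, suppose that $\A^{[n]}$ is $R$-linear with respect to some module structure $P$ on the set $A^n$, where $\A\in\cK$. The operations in (\ref{eq:epsilon}) are endomorphisms of $P$, and their common image is the set $Q$ of constant tuples. So, $Q$ is a submodule, and
\[
x\mapsto\langle\ep_1(x),\dots,\ep_n(x)\rangle
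\]
is a bijective module homomorphism $P\to Q^n$. It follows that $Q$ is finitely generated and projective, with $[P]=n[Q]$.
\end{proof}

These spectra are useful because there is almost no restriction on $\VR$. A commutative monoid $M$ is said to be \emph{conical} if $x+y=0$ implies $x=y=0$ in $M$. An element $u\in M$ is an \emph{order unit} if, for each $x\in M$, there exist $y\in M$ and $n>0$ such that $x+y=nu$.

\begin{thm}[Bergman {\cite[Thm.~6.2]{Ber74}}]\label{thm:bergman}
Let\/ $\Bbbk$ be a field, and let\/ $M$ be a finitely generated conical commutative monoid with a nonzero order unit. Then\/ $M\cong\VR$ for some associative unital\/ $\Bbbk$-algebra\/ $R$\textup{.}
\end{thm}

\begin{exmp}\label{ex:six}
In the additive monoid $M=\{0,2,3,4,\dots\}$, the element $6$ belongs to $2M\cap 3M$ but not to $6M$. By Theorem~\ref{thm:bergman} and Lemma~\ref{lem:spectrum},
\[
\Set^{[6]}\nleq\Set^{[2]}\vee\Set^{[3]}.
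\]
Finite sets cannot detect this, because an integer that is both a square and a cube is a sixth power.\qed
\end{exmp}

\section{Lattice Equations}

\begin{defn}\label{def:admissible}
A sequence $a_1,a_2,\dots$ of elements of a lattice will be called \emph{admissible} if
\begin{equation}\label{eq:admissible}
a_m\wedge a_n\leq a_{m+n}\quad\text{for all }m,n>0.
\end{equation}
We denote by $\bG$ the lattice presented by generators $g_1,g_2,\dots$ and the relations $g_m\wedge g_n\leq g_{m+n}$ $(m,n>0)$.\qed
\end{defn}

Thus, for every admissible sequence, there is a unique lattice homomorphism on $\bG$ that sends each $g_n$ to $a_n$. By induction on $j$, (\ref{eq:admissible}) implies that $a_n\leq a_{jn}$ for all $j,n>0$.

Lattice terms will have their variables among $x_1,x_2,\dots$. For such a term $t$, we write $t(\bar g)$ for its value in $\bG$ when each $x_n$ is interpreted as $g_n$, and similarly for other sequences. Guided by Lemma~\ref{lem:spectrum}, we also associate with $t$ a subset $t^M$ of each commutative monoid $M$:
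\[
x_n^M=nM,\qquad (s\vee t)^M=s^M\cap t^M,\qquad (s\wedge t)^M=s^M+t^M.
\]
By induction on $t$, every monoid homomorphism $M\to M'$ maps $t^M$ into $t^{M'}$.

The next lemma produces, for each term, a monoid that refutes all unwanted inequalities below that term at once.\,\footnote{\,The gluing in its proof is the `horizontal sum' familiar from the theory of orthomodular lattices and effect algebras.}

\begin{lem}\label{lem:monoid}
For each lattice term\/ $s$\textup{,} there is a finite conical commutative monoid\/ $M$\textup{,} with a nonzero order unit\/ $u\in s^M$\textup{,} such that
\[
u\in t^M\ \text{ implies }\ t(\bar g)\leq s(\bar g),\quad\text{for every lattice term }t.
\]
\end{lem}

\begin{proof}
Adjoin a greatest element $\top$ to $\bG$. By induction on $s$, we construct a finite conical commutative monoid $M$, with distinct elements $0,u,\infty$, and a function $\mu\colon M\to G\cup\{\top\}$, such that the following hold for all $x,y\in M$ and $n>0$.
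\begin{enumerate}
\item\label{m:infinity} $\infty+x=\infty$, and $u+x=\infty$ whenever $x\neq 0$;
\item\label{m:additive} $\mu(0)=\mu(\infty)=\top$ and $\mu(x)\wedge\mu(y)\leq\mu(x+y)$;
\item\label{m:multiples} $g_n\leq\mu(nx)$;
\item\label{m:unit} $u\in s^M$ and $\mu(u)=s(\bar g)$.
\end{enumerate}

This will suffice. Indeed, $u$ is then an order unit, because $x+\infty=2u$ for all $x\in M$. Moreover, for every term $t$,
\begin{equation}\label{eq:soundness}
x\in t^M\ \text{ implies }\ t(\bar g)\leq\mu(x).
\end{equation}
For a variable $t$, this is (\ref{m:multiples}). It passes from two terms to their join by the definition of a least upper bound, and to their meet by (\ref{m:additive}). The lemma follows from (\ref{eq:soundness}) and (\ref{m:unit}).

\smallskip

Suppose first that $s$ is a variable $x_m$. Let $M=\{0,1,\dots,m,\infty\}$, where addition is the usual one, except that $\infty$ is absorbing and all sums exceeding $m$ are replaced by $\infty$. Let $u=m$, and define
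\[
\mu(0)=\mu(\infty)=\top,\qquad\mu(j)=g_j\quad(1\leq j\leq m).
\]
Then (\ref{m:infinity}) and (\ref{m:unit}) are clear, while (\ref{m:additive}) follows from the defining relations of $\bG$. In (\ref{m:multiples}), either $nx\in\{0,\infty\}$, or $nx$ is a positive integer multiple of $n$, in which case $g_n\leq g_{nx}=\mu(nx)$.

In the remaining cases, $M_i,u_i,\mu_i$ denote the data already constructed for a term $s_i$, where $i=1,2$.

\smallskip

Suppose that $s=s_1\wedge s_2$. The pairs in $M_1\times M_2$ that have a co-ordinate equal to $\infty$ form an ideal. Let $M$ be the quotient monoid in which this ideal is collapsed to a single element $\infty$. Let $u=\langle u_1,u_2\rangle$ and $\mu(\infty)=\top$. For the other elements of $M$, define
\[
\mu(\langle x,y\rangle)=\mu_1(x)\wedge\mu_2(y).
\]
Clearly, $M$ is conical and (\ref{m:infinity}) holds. The inequalities in (\ref{m:additive}) and (\ref{m:multiples}) are trivial when the sum on the right is $\infty$. Otherwise, they follow co-ordinatewise from the induction hypothesis. The maps $x\mapsto\langle x,0\rangle$ and $y\mapsto\langle 0,y\rangle$ induce homomorphisms into $M$, so
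\[
u=\langle u_1,0\rangle+\langle 0,u_2\rangle\in s_1^M+s_2^M=s^M.
\]
Also, $\mu(u)=s_1(\bar g)\wedge s_2(\bar g)$, as required.

\smallskip

Finally, suppose that $s=s_1\vee s_2$. By (\ref{m:infinity}), the submonoids $\{0,u_i,\infty\}$ of the $M_i$ are isomorphic. We may therefore assume that $u_1=u_2=u$ and that $M_1\cap M_2=\{0,u,\infty\}$. Let $M=M_1\cup M_2$. We retain the addition of each $M_i$, and we declare all sums not yet defined to be $\infty$. In view of (\ref{m:infinity}),
\begin{equation}\label{eq:cross}
x+z=\infty\quad\text{whenever }0\neq x\in M_1\text{ and }0\neq z\in M_2.
\end{equation}
This addition is commutative. For associativity, we need only consider three nonzero elements that do not all lie in one $M_i$. By symmetry, they may be named $x,y,z$, with $x,y\in M_1$ and $z\in M_2$. Then $x+y$ is a nonzero element of $M_1$, so (\ref{eq:cross}) shows that
\[
(x+y)+z=(x+z)+y=(y+z)+x=\infty.
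\]
Thus, $M$ is a conical commutative monoid satisfying (\ref{m:infinity}).

Let $\mu$ agree with $\mu_i$ on $M_i\setminus\{u\}$, and let $\mu(u)=s_1(\bar g)\vee s_2(\bar g)$. Then $\mu_i(x)\leq\mu(x)$ for all $x\in M_i$, which yields (\ref{m:multiples}). In verifying (\ref{m:additive}), we may assume that $x,y\neq 0$ and $x+y\neq\infty$. In that case, $x$ and $y$ belong to the same $M_i$, and neither of them is $u$, so
\[
\mu(x)\wedge\mu(y)=\mu_i(x)\wedge\mu_i(y)\leq\mu_i(x+y)\leq\mu(x+y).
\]
Since both $M_i$ are submonoids of $M$, we have $u\in s_1^M\cap s_2^M=s^M$. This establishes (\ref{m:unit}) and completes the construction.
\end{proof}

\begin{lem}\label{lem:criterion}
Let\/ $a_1,a_2,\dots$ be an admissible sequence in a lattice\/ $\bL$\textup{,} and let\/ $\Bbbk$ be a field. Suppose that, for every associative unital\/ $\Bbbk$-algebra\/ $R$\textup{,} there is a map\/ $\sigma$ from\/ $L$ to the power set of\/ $\VR$ such that
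\[
\sigma(b\vee c)=\sigma(b)\cap\sigma(c),\quad\sigma(b\wedge c)=\sigma(b)+\sigma(c)\quad\text{and}\quad\sigma(a_n)=n\VR
\]
for all\/ $b,c\in L$ and\/ $n>0$\textup{.} Then\/ $g_n\mapsto a_n$ defines an embedding of\/ $\bG$ into\/ $\bL$\textup{.}
\end{lem}

\begin{proof}
The assignment extends to a homomorphism, by admissibility. It remains to show that $t(\bar a)\leq s(\bar a)$ implies $t(\bar g)\leq s(\bar g)$, for all terms $s,t$.

Let $M$ and $u$ be supplied by Lemma~\ref{lem:monoid} for the term $s$. By Theorem~\ref{thm:bergman}, we may identify $M$ with $\VR$ for some $\Bbbk$-algebra $R$. The corresponding map $\sigma$ reverses order, because it turns joins into intersections. Also, $\sigma(r(\bar a))=r^M$ for every term $r$, by induction on $r$. So, if $t(\bar a)\leq s(\bar a)$, then
\[
u\in s^M=\sigma(s(\bar a))\subseteq\sigma(t(\bar a))=t^M,
\]
whence $t(\bar g)\leq s(\bar g)$.
\end{proof}

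The promised description of the matrix powers is now immediate.

\begin{thm}\label{thm:var}
Let\/ $\cK$ be a variety that is interpretable in\/ $\Vect$ for some field\/ $\Bbbk$\textup{,} such as\/ $\Set$\textup{.} Then\/ $g_n\mapsto\cK^{[n]}$ defines an isomorphism from\/ $\bG$ onto the sublattice of\/ $\Var$ generated by the matrix powers of\/ $\cK$\textup{.}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:relation} and \ref{lem:spectrum} verify the hypotheses of Lemma~\ref{lem:criterion}.
\end{proof}

Some restriction on $\cK$ is needed. If $\cK$ is the variety of J\'{o}nsson--Tarski algebras, then terms define a bijection between $A$ and $A^n$ for each $\A\in\cK$, so all matrix powers of $\cK$ have the same type.

Let us call a nonempty finite set $N$ of positive integers \emph{independent} if no $n\in N$ is a sum of elements of $N\setminus\{n\}$, repetitions being allowed. For each $r>0$, the $r$-element set $\{r,r+1,\dots,2r-1\}$ is independent.

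\begin{lem}\label{lem:free}
Let\/ $N$ be a nonempty finite set of positive integers. The elements\/ $g_n$\textup{,} $n\in N$\textup{,} freely generate a free sublattice of\/ $\bG$ iff\/ $N$ is independent.
\end{lem}

\begin{proof}
If $n\in N$ is a sum of other elements of $N$, then $g_n$ lies above the meet of the corresponding generators, by (\ref{eq:admissible}). Free generators satisfy no such inequality.

Conversely, suppose that $N$ is independent. For $n\in N$, let $S_n$ be the additive monoid generated by $N\setminus\{n\}$. Take the free lattice on generators $y_n$, $n\in N$, and adjoin a greatest element to serve as the empty meet. Define
\[
b_j=\bigwedge\{y_n:n\in N\text{ and }j\notin S_n\}\qquad(j>0).
\]
If $i+j\notin S_n$, then $i\notin S_n$ or $j\notin S_n$, so $b_i\wedge b_j\leq b_{i+j}$. There is therefore a homomorphism on $\bG$ that sends each $g_j$ to $b_j$. By independence, $b_n=y_n$ for all $n\in N$. Thus, every lattice relation between the elements $g_n$, $n\in N$, holds between the free generators $y_n$.
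\end{proof}

\begin{cor}\label{cor:var}
The varieties\/ $\Set^{[3]}$\textup{,} $\Set^{[4]}$ and\/ $\Set^{[5]}$ freely generate a free sublattice of\/ $\Var$\textup{.} In particular, the free lattice on\/ $\aleph_0$ generators embeds into\/ $\Var$\textup{,} and\/ $\Var$ satisfies no nontrivial lattice equation.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:var} and Lemma~\ref{lem:free}. The free lattice on three generators contains one on $\aleph_0$ generators \cite{Whi42}, and every nontrivial equation fails in the latter.
\end{proof}

\begin{remk}\label{rem:sublattices}
The same conclusion holds in several natural sublattices of $\Var$.

The types of finitely based varieties of finite signature, which correspond to strong Maltsev conditions, form a sublattice that includes each $\Set^{[n]}$ (see \cite{GT84,Tay73}). Thus, three strong Maltsev conditions already generate a free lattice.

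The finitary varieties of logic form a Maltsev class that contains the matrix square of every variety \cite{MR19}. Their types therefore form a sublattice that includes $\Set^{[6]}$, $\Set^{[8]}$ and $\Set^{[10]}$, and $\{6,8,10\}$ is independent.

The types of idempotent varieties also form a sublattice. Let $\Aff_n$ be the variety of affine modules over the ring of $n\times n$ matrices over $\Bbbk$. Its members are the reducts of modules to the operations $\sum r_ix_i$ with $\sum r_i=1$. Block diagonal matrices show that $\Aff_m\wedge\Aff_n\leq\Aff_{m+n}$. We claim that $\sigma_R(\Aff_n)=n\VR$. The inclusion from right to left holds because $\Aff_n\leq\Vect^{[n]}$. Given an $R$-linear member of $\Aff_n$ on a module $P$, take the zero of $P$ as its origin. The only module homomorphism $P^3\to P$ that is a Maltsev operation is $x-y+z$, so the two additions coincide. Each matrix $r$ then acts as the $R$-endomorphism $x\mapsto rx+(1-r)0$, and the matrix units split $P$ into $n$ isomorphic summands. This proves the claim. By Lemma~\ref{lem:criterion}, the idempotent varieties $\Aff_n$ generate a copy of $\bG$.\qed
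\end{remk}

\section{Equivalential Logics}

By a \emph{logic}, we mean a substitution-invariant consequence relation $\vdash$ on the terms of some signature, over an infinite set of variables. A \emph{model} of $\vdash$ is a pair $\langle\A,F\rangle$, where $\A$ is an algebra of that signature and $F\subseteq A$ is closed under all instances of the rules of $\vdash$. There is always a largest congruence of $\A$ for which $F$ is a union of blocks. The model is \emph{reduced} if this congruence is the identity relation.

A logic is \emph{equivalential} if there is a set $\Delta(x,y)$ of binary terms such that, in each of its models, the congruence just mentioned is
\[
\{\langle a,b\rangle:\Delta^{\A}(a,b)\subseteq F\}.
\]
Every algebraizable logic is equivalential (see \cite{BP89,Cze01}).

\begin{defn}[\cite{JM21}]\label{def:equiv}
For equivalential logics $\vdash$ and $\vdash'$, we write ${\vdash}\leq{\vdash'}$ if there is a translation of the signature of $\vdash$ into that of $\vdash'$ with the following property: whenever $\langle\A,F\rangle$ is a reduced model of $\vdash'$, and $\B$ is the translate of $\A$, then $\langle\B,F\rangle$ is a reduced model of $\vdash$. The associated partially ordered class is denoted by $\Equiv$.\,\footnote{\,The definition in \cite{JM21} covers all logics and uses Suszko-reduced models. For an equivalential logic, these are just the reduced models.}\qed
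\end{defn}

It is proved in \cite{JM21} that $\Equiv$ is a lattice. For equivalential logics $\vdash_1$ and $\vdash_2$ that have theorems, the join and meet are represented there by logics with the following reduced models.
\begin{itemize}
\item[(J)] Those of ${\vdash_1}\vee{\vdash_2}$ are the pairs $\langle\C,H\rangle$, in the disjoint union of the two signatures, whose two reducts are reduced models of $\vdash_1$ and $\vdash_2$, respectively.
\item[(M)] Those of ${\vdash_1}\wedge{\vdash_2}$ are the isomorphic copies of $\langle\A_1\otimes\A_2,F_1\times F_2\rangle$, where $\langle\A_i,F_i\rangle$ is a reduced model of $\vdash_i$ for $i=1,2$.
\end{itemize}

To pass from varieties to logics, we use the construction of Moraschini and Raftery. Let $D_A=\{\langle a,a\rangle:a\in A\}$. Two elements $\langle a,b\rangle$ and $\langle c,d\rangle$ of $A^2$ are equal iff both $\langle a,c\rangle$ and $\langle b,d\rangle$ belong to $D_A$. As the latter pairs are values of basic operations of the matrix square, the diagonal can serve as a set of true elements.

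\begin{thm}[\cite{MR19}]\label{thm:mr}
For every variety\/ $\cK$\textup{,} the variety\/ $\cK^{[2]}$ is the equivalent algebraic semantics of a finitary and finitely algebraizable logic\/ $\vdash_{\cK}$\textup{,} whose reduced models are the isomorphic copies of the pairs\/ $\langle\A^{[2]},D_A\rangle$\textup{,} $\A\in\cK$\textup{.}
\end{thm}

\begin{lem}\label{lem:monotone}
Let\/ $\cK$ and\/ $\cM$ be varieties. Then
\begin{enumerate}
\item\label{l:order} $\cK\leq\cM$ implies\/ ${\vdash_{\cK}}\leq{\vdash_{\cM}}$\textup{;}
\item\label{l:meet} ${\vdash_{\cK}}\wedge{\vdash_{\cM}}\leq{\vdash_{\cK\wedge\cM}}$\textup{.}
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{l:order}) Apply the given translation to both entries of each pair of terms. If it converts $\A\in\cM$ into $\B\in\cK$, then the resulting translation converts $\A^{[2]}$ into $\B^{[2]}$. The diagonal is unchanged.

(\ref{l:meet}) Let $\A\in\cK$ and $\B\in\cM$. Identify $(A\times B)^2$ with $A^2\times B^2$ in the natural way, so that $D_{A\times B}$ becomes $D_A\times D_B$. A basic operation of $\A^{[2]}\otimes\B^{[2]}$ is given by terms $s_1,s_2$ of $\cK$ and terms $t_1,t_2$ of $\cM$. It coincides with the basic operation of $(\A\otimes\B)^{[2]}$ given by $\langle s_1,t_1\rangle$ and $\langle s_2,t_2\rangle$. By (M), this translation witnesses the inequality.
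\end{proof}

Let $\mathbf{E}$ be the sublattice of $\Equiv$ consisting of all types above $\vdash_{\Set}$. Its members have theorems, because $\vdash_{\Set}$ does, and it includes every $\vdash_{\cK}$, by Lemma~\ref{lem:monotone}(\ref{l:order}).

Suppose that $\langle\C,H\rangle$ is a reduced model of a logic in $\mathbf{E}$, and that $\C$ is $R$-linear on a module $P$. For some set $A$, a translate of $\langle\C,H\rangle$ is isomorphic to $\langle A^{[2]},D_A\rangle$. So, $\C$ has term operations $\ep_1,\ep_2$, as in (\ref{eq:epsilon}), whose common image is $H$. Just as in the proof of Lemma~\ref{lem:spectrum}(\ref{sp:power}), it follows that $H$ is a finitely generated projective submodule of $P$, and that
\begin{equation}\label{eq:normal form}
x\mapsto\langle\ep_1(x),\ep_2(x)\rangle\ \text{ is a module isomorphism }P\to H^2.
\end{equation}
This isomorphism carries $H$ onto $D_H$. For $\vdash$ in $\mathbf{E}$, we may therefore define
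\[
\sigma_R(\vdash)=\{[H]:\langle\C,H\rangle\text{ is a reduced model of $\vdash$, with $\C$ $R$-linear}\}.
\]
Since translates of $R$-linear algebras are $R$-linear, this depends only on the type of $\vdash$.

\begin{lem}\label{lem:logic spectrum}
Let\/ $\vdash_1$ and\/ $\vdash_2$ belong to\/ $\mathbf{E}$\textup{,} and let\/ $\cK$ be a variety. Then
\begin{enumerate}
\item\label{ls:join} $\sigma_R({\vdash_1}\vee{\vdash_2})=\sigma_R(\vdash_1)\cap\sigma_R(\vdash_2)$\textup{;}
\item\label{ls:meet} $\sigma_R({\vdash_1}\wedge{\vdash_2})=\sigma_R(\vdash_1)+\sigma_R(\vdash_2)$\textup{;}
\item\label{ls:variety} $\sigma_R(\vdash_{\cK})=\sigma_R(\cK)$\textup{.}
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{ls:join}) The inclusion from left to right is clear. If $[H]$ belongs to both spectra on the right, then, by (\ref{eq:normal form}), each of the two logics has an $R$-linear reduced model on the module $H^2$, with designated set $D_H$. By (J), these combine to form an $R$-linear reduced model of the join.

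(\ref{ls:meet}) The inclusion from right to left follows at once from (M). Conversely, let $\langle\A_1\otimes\A_2,F_1\times F_2\rangle$ be an $R$-linear reduced model of the meet, on a module $P$, and write $H=F_1\times F_2$. The proof of Lemma~\ref{lem:spectrum}(\ref{sp:meet}) gives $P=P_1\oplus P_2$, where
\[
P_1=A_1\times\{b_0\},\quad P_2=\{a_0\}\times A_2\quad\text{and}\quad 0=\langle a_0,b_0\rangle.
\]
It also shows that $P_i$ carries an $R$-linear copy of $\A_i$. As $H$ is a submodule, $a_0\in F_1$ and $b_0\in F_2$. Therefore, $H\cap P_i$ corresponds to $F_i$ in this copy, so $[H\cap P_i]\in\sigma_R(\vdash_i)$. For $x\in H$, both $d(x,0)$ and $d(0,x)$ belong to $H$, so $H=(H\cap P_1)\oplus(H\cap P_2)$, by (\ref{eq:split}).

(\ref{ls:variety}) If $\A\in\cK$ is $R$-linear, then so is $\A^{[2]}$, and the module $D_A$ is isomorphic to $A$. Conversely, suppose that $\A^{[2]}$ is $R$-linear for some module structure on $A^2$. For each $r$-ary operation symbol $f$ of $\cK$, there is a basic operation of $\A^{[2]}$ that places, in both co-ordinates, the value of $f$ at the first co-ordinates of its $r$ arguments. These operations make the submodule $D_A$ an $R$-linear copy of $\A$.
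\end{proof}

\begin{thm}\label{thm:equiv}
Let\/ $\cK$ be interpretable in\/ $\Vect$ for some field\/ $\Bbbk$\textup{.} Then\/ $g_n\mapsto{\vdash_{\cK^{[n]}}}$ defines an embedding of\/ $\bG$ into\/ $\Equiv$\textup{.}

In particular, three finitary and finitely algebraizable logics freely generate a free sublattice of\/ $\Equiv$\textup{,} and\/ $\Equiv$ satisfies no nontrivial lattice equation.
\end{thm}

\begin{proof}
The logics $\vdash_{\cK^{[n]}}$ form an admissible sequence in $\mathbf{E}$, by Lemmas~\ref{lem:relation} and \ref{lem:monotone}. The other hypotheses of Lemma~\ref{lem:criterion} follow from Lemma~\ref{lem:logic spectrum} and Lemma~\ref{lem:spectrum}(\ref{sp:power}). For the last claims, take $\cK=\Set$ and $n=3,4,5$, and argue as in Corollary~\ref{cor:var}.
\end{proof}

The $R$-spectrum is modelled on the classical spectrum of a variety, which is the set of cardinalities of its finite members \cite{Gra67,Tay73}. That invariant also turns joins into intersections and meets into elementwise products. Repnitski\u{\i} and Katsman \cite{RK88} proved that the subsemigroup lattice of the infinite cyclic semigroup satisfies no nontrivial equation. These older facts give a second proof that $\Var$ satisfies no such equation, although we have not seen the conclusion recorded. Indeed, the finite members of the $n$-th matrix power of the variety of Boolean algebras have the cardinalities $2^{nj}$, $j\geq 0$. Hence these varieties, with the trivial one, generate a sublattice that maps onto the dual of the lattice just mentioned. That argument cannot establish Theorem~\ref{thm:var} or the freeness in Corollary~\ref{cor:var}, because finite spectra satisfy additional relations, as Example~\ref{ex:six} shows. Our results do not decide whether every finite lattice embeds into $\Var$ or into $\Equiv$.

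\end{document}
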